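\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CK}{\mathcal K}
\newcommand{\CB}{\mathcal B}
\newcommand{\CR}{\mathcal R}
\newcommand{\CT}{\mathcal T}
\newcommand{\CP}{\mathcal P}
\newcommand{\CS}{\mathcal S}
\newcommand{\CX}{\mathcal X}
\newcommand{\CN}{\mathcal N}
\newcommand{\CM}{\widetilde{\mathcal M}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
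\newcommand{\OSp}{\mathrm{OSp}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\Uq}{\mathrm U_q}
\newcommand{\Br}{\mathrm{Br}}

\begin{document}

\title[Invariant theory of BMW type]{The first and second fundamental theorems of invariant theory for quantum supergroups of Birman--Murakami--Wenzl type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the fundamental theorems of invariant theory for the quantum group of an arbitrary $R$-matrix of Birman--Murakami--Wenzl type, at every complex parameter $q$ which is not a root of unity. This includes the quantum orthogonal and symplectic groups and the quantum orthosymplectic supergroups.

Each such $R$-matrix is shown to have a birank $(m|2n)$. The comodule category of its quantum group is equivalent, as a linear category, to the representation category of $\OSp(m|2n)$. Its monoidal structure depends only on $q$ and the birank.

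In a braided tensor product of braided symmetric and exterior algebras, the invariants are generated by quadratic contractions. These obey explicit commutation relations. All further relations come from a single linear combination of tangles, and are generated in degree $(m+1)(n+1)$.

As an application, the invariants of $\Uq(\osp_{m|2n})$ in every tensor power of the natural module have the classical dimension for all such $q$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent 1.1.\ \ Let $V=\C^{m|2n}$ be the natural module for $\OSp(m|2n)$. By the first fundamental theorem (FFT), the polynomial invariants of several vectors in $V$ are generated by inner products \cite{S,LZ1,DLZ}. By the second fundamental theorem (SFT), their relations are governed by the rectangle
\[
\la_c=((n+1)^{m+1})
\]
\cite{S,LZ2}. The cases $n=0$ and $m=0$ are Weyl's theorems for the orthogonal and symplectic groups.

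Non-commutative polynomial versions of both theorems were proved by Y.~Zhang \cite{Zh} for $\Uq(\mathfrak{gl}_{m|n})$, with $q$ an indeterminate. That paper points out the lack of a complete SFT of this kind for the quantum orthogonal and symplectic groups. For the quantum orthosymplectic supergroup, Lehrer, H.~Zhang and R.~B.~Zhang \cite{LZZ2} left the polynomial theory to future work.

We treat all these cases together. We assume neither that $q$ is generic nor that the $R$-matrix is the standard one.

\medskip
\noindent 1.2.\ \ Our starting point is a vector space $W$ with an $R$-matrix and a bilinear form obeying the Kauffman skein relations. We call this a \emph{BMW symmetry} (Definition~\ref{def:bmw}). Its quantum group is the Hopf algebra $H$ given by the construction of \cite{RTF}. No list of BMW symmetries is used. In particular, no highest weight theory for $H$ is available, and $H$ need not be a deformation of anything classical.

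\begin{ques}
What are the comodules of $H$? Are all invariants in $W^{\ot N}$ given by tangles, and which combinations of tangles vanish?
\end{ques}

Theorem~\ref{thm:tensor} gives a complete answer when $q$ is not a root of unity. There is a unique pair $(m|2n)$, the \emph{birank}, for which the invariant theory of $W$ is that of $\C^{m|2n}$. All invariants come from tangles. The relations are generated by one element $T_c$ with $2(m+1)(n+1)$ end points. The monoidal category of comodules is determined by $q$ and the birank (Corollary~\ref{cor:morita}).

\medskip
\noindent 1.3.\ \ Now let $\CP^{k|l}$ be the braided tensor product of $k$ braided symmetric algebras and $l$ braided exterior algebras of $W$.

\begin{ques}
Give generators and defining relations for the subalgebra $\CX^{k|l}$ of invariants in $\CP^{k|l}$.
\end{ques}

The FFT (Theorem~\ref{thm:FFT}) says that $\CX^{k|l}$ is generated by contractions $X_{ab}$. It is thus a quotient of an explicit quadratic algebra $\CM^{k|l}$, which has a PBW basis. The SFT (Theorem~\ref{thm:SFT}) says that the kernel is generated by the colourings of $T_c$. It also gives the Hilbert series, and shows that the kernel is zero exactly when $k\le m$ and $l\le 2n+1$.

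\medskip
\noindent 1.4.\ \ A deformation argument over $\C[[\hbar]]$ reaches neither algebraic values of $q$ nor non-standard $R$-matrices. We proceed in three steps instead.

First, we evaluate the Knizhnik--Zamolodchikov (KZ) associator at the actual parameter. A degree count for Fuchsian equations shows that this identifies the Kauffman category with the Brauer category.

Second, exact sequences of $\OSp(m|2n)$-modules split after tensoring with a projective module. This forces the functor defined by $W$ to be exact, and the FFT follows by Tannakian reconstruction.

Third, we construct symmetrisers which exist even when the BMW algebra is not semisimple. A skein computation then carries the results over to $\CP^{k|l}$.

\medskip
\noindent 1.5.\ \ Section~\ref{sec:ex} specialises the results. For $\Uq(\osp_{m|2n})$ we prove that the invariants have the classical dimension at every $q$ which is not a root of unity. For $n=0$ and $m=0$ we obtain the SFTs for the quantum orthogonal and symplectic groups, in terms of quantum minors and quantum Pfaffians.

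\medskip
\noindent 1.6.\ \ We now describe the closest earlier work.

At generic $q$, the polynomial FFT for the classical quantum groups is due to Lehrer, H.~Zhang and R.~B.~Zhang \cite{LZZ1}. In \cite{LZZ2} they prove the FFT for tensor powers for $\Uq(\osp_{m|2n})$, again at generic $q$, and with a bound on the degree when $m$ is even. The kernel of the BMW algebra on tensor space was studied in \cite{LZ0} for the orthogonal case and in \cite{HX} for the symplectic case. Salmasian, Savage and Shen \cite{SSS} treat a different quantisation of $\osp_{m|2n}$, by a coideal subalgebra.

Corollary~\ref{cor:morita} is the BMW analogue of Ph\`ung H\^o Hai's theorem on Hecke symmetries \cite{Hai}. It extends Bichon's theorem on quantum groups of bilinear forms \cite{Bi}, at parameters which are not roots of unity. For quantum matrix algebras of BMW type see \cite{OP}.

Several ideas are borrowed. The formal version of the first step is due to Drinfeld \cite{Dr} and Le and Murakami \cite{LM}. The degree count is the classical Fuchs relation. The use of splitting objects comes from the theory of abelian envelopes \cite{EHS,Co2}. The identity behind our symmetrisers is a diagrammatic form of the Euler identity on quantum Euclidean space \cite{CSW}.

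The classical FFT and SFT, and Coulembier's classification of tensor ideals \cite{Co1}, are used as inputs. We prove nothing at roots of unity. In the general super case $T_c$ is specified by explicit linear equations, not by a closed formula.

\section{Quantum supergroups of BMW type}

We work over $\C$. Fix $q,r\in\C^\times$ with $q$ not a root of unity, and put $z=q-q^{-1}$.

\subsection{The Kauffman category}
The Kauffman category $\CK$ has objects $N\in\Z_+$, with tensor product given by addition. The space $\Hom(a,b)$ is spanned by framed unoriented tangles with $a$ lower and $b$ upper ends, modulo
\begin{equation}\label{eq:skein}
\sigma-\sigma^{-1}=z(1-e),\qquad \sigma\cup=r^{-1}\cup,\qquad \cap\cup=1+\frac{r-r^{-1}}{z}.
\end{equation}
Here $\sigma$ is the crossing, $\cup:0\to2$ and $\cap:2\to0$ are the cup and the cap, and $e=\cup\cap$. A subscript $i$ means that the morphism sits at positions $i,i+1$. We shall often use the identities
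\begin{equation}\label{eq:iso}
\sigma_1\sigma_2\cup_1=\sigma_1^{-1}\sigma_2^{-1}\cup_1=e_2\cup_1=\cup_2,\qquad e_1\sigma_2\cup_1=r\,\cup_1 .
\end{equation}

For each Brauer diagram choose a tangle lifting it, in which no strand crosses itself and two strands cross at most once. These tangles form a basis \cite{MW}. The structure constants are polynomials in $z$, $r^{\pm1}$ and $\cap\cup$. The algebra $B_N=\End(N)$ is the BMW algebra.

\subsection{BMW symmetries}
\begin{defn}\label{def:bmw}
A \emph{BMW symmetry} is a non-zero finite dimensional space $W$ together with a strict linear monoidal functor $F$ from $\CK$ to vector spaces such that $F(1)=W$.
\end{defn}

Thus a BMW symmetry consists of an $R$-matrix $\check R=F(\sigma)$ and maps $F(\cup)$, $F(\cap)$ satisfying the tangle relations and \eqref{eq:skein}. An even $R$-matrix on a superspace is included by forgetting the parity.

The quantum group $H$ of $W$ is the coend of $F$. It is the Hopf algebra generated by the entries of a matrix $\mathbf t$, subject to
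\[
\check R\,\mathbf t_1\mathbf t_2=\mathbf t_1\mathbf t_2\,\check R,\qquad \mathbf t_1\mathbf t_2F(\cup)=F(\cup),\qquad F(\cap)\,\mathbf t_1\mathbf t_2=F(\cap).
\]
A vector $x$ in an $H$-comodule is \emph{invariant} if the coaction sends it to $x\ot1$.

\begin{lem}\label{lem:param}
The functor $F$ is not faithful, and $r=\pm q^j$ for some $j\in\Z$.
\end{lem}
\begin{proof}
We have $\dim\Hom(0,2d)=(2d-1)!!$, which exceeds $(\dim W)^{2d}$ for large $d$. So $F$ is not faithful. If $r\notin\pm q^{\Z}$, the Markov traces on all $B_N$ are non-degenerate \cite{We}. Then so are the pairings $\Hom(N,0)\times\Hom(0,N)\to\C$, and $F$ would be faithful.
\end{proof}

Replacing $(\check R,q,r)$ by $(-\check R,q^{-1},-r)$ does not change $H$. We may therefore assume from now on that
\[
r=q^{\delta-1},\qquad \delta\in\Z .
\]
In particular $1+q^jr^{\pm1}\ne0$ for all $j\in\Z$.

\subsection{The classical theory}
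Let $\CB$ be the Brauer category with loop value $\delta$, and let $\Br_N$ be its endomorphism algebras. As a module for the symmetric group,
\[
\Hom_\CB(0,2d)=\bigoplus_{\la\vdash d}S^{2\la},\qquad 2\la=(2\la_1,2\la_2,\dots).
\]

Suppose $m-2n=\delta$. Put $\Gamma=\OSp(m|2n)$ and $V=\C^{m|2n}$. Let $\CR$ be the abelian category of finite dimensional $\Gamma$-modules on which $(1,-1)\in \mathrm O_m\times\mathrm{Sp}_{2n}$ acts as the parity operator. There is a tensor functor $\CB\to\CR$ with $1\mapsto V$. Denote its kernel by $J^{m|2n}$.

\begin{thm}\label{thm:classical}\
\begin{enumerate}
\item {\rm(\cite{S,LZ1,DLZ})} The functor $\CB\to\CR$ is full.
\item {\rm(\cite{LZ2})} $J^{m|2n}(0,2d)$ is the sum of those $S^{2\la}$ with $\la\supseteq\la_c=((n+1)^{m+1})$.
\item {\rm(\cite[\S7]{Co1})} Every non-zero proper tensor ideal of $\CB$ equals $J^{m|2n}$ for some $m,n\ge0$ with $m-2n=\delta$.
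\end{enumerate}
\end{thm}

Let $\CT\subseteq\CR$ be the full subcategory of direct summands of finite direct sums of tensor powers of $V$.

The category $\CR$ has enough projectives, obtained by induction from the reductive even subgroup. Hence projectives are injective, and $M\ot P$ is projective whenever $P$ is \cite[\S4.2, \S6.1]{EGNO}.

Moreover \emph{all projectives lie in $\CT$}. Indeed, $V$ is faithful and self-dual, so every object of $\CR$ is a subquotient of a sum of tensor powers. A subquotient which is both projective and injective is a direct summand.

\section{Comparison of the Kauffman and Brauer categories}

Write $q=e^{\pi i\hbar}$. Then $\hbar\notin\Q$.

\subsection{The KZ functor}
In $\CB$ let $s_{ij}$ be the transposition and $e_{ij}$ the contraction of the strands $i,j$. Put
\[
\Omega^{ij}=s_{ij}-e_{ij},\qquad \Omega_{a,b}=\sum_{i\le a<j\le a+b}\Omega^{ij}\in\Br_{a+b}.
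\]
The Jucys--Murphy elements $\Omega_{j-1,1}$ commute, and they have integer eigenvalues because $\delta\in\Z$ \cite{Na}. The sum $C_N$ of the first $N$ of them is central in $\Br_N$, and $\Omega_{a,b}=C_{a+b}-C_a\ot1-1\ot C_b$. So every $\Omega_{a,b}$ has integer eigenvalues.

Let $A$ and $B$ be operators with integer eigenvalues, and consider
\begin{equation}\label{eq:KZ}
Y'(x)=\hbar\Big(\frac Ax+\frac B{x-1}\Big)Y(x).
\end{equation}
There are unique solutions
\[
Y_0=H_0(x)\,x^{\hbar A},\qquad Y_1=H_1(x)\,(1-x)^{\hbar B},
\]
with $H_j$ holomorphic near $x=j$ and $H_j(j)=1$. Put $\Phi(A,B)=Y_1^{-1}Y_0$. It lies in the algebra generated by $A$ and $B$. As a function of $\hbar$ it is holomorphic outside a closed discrete subset of $\Q\setminus\{0\}$.

We shall say that a quantity is \emph{regular in $\hbar$} if it is holomorphic outside such a subset, where $q=e^{\pi i\hbar}$ and $r=q^{\delta-1}$ vary with $\hbar$. The domain of such a quantity is connected, and contains both $0$ and our value of $\hbar$. Therefore:
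\begin{itemize}
\item an identity between regular quantities holds if it holds for their Taylor series at $0$;
\item an idempotent matrix which is regular in $\hbar$ has constant rank.
\end{itemize}

Give $\CB$ its usual tensor product, the associator $\Phi(\Omega_{a,b},\Omega_{b,c})$, and the braiding $s_{a,b}\,e^{\pi i\hbar\Omega_{a,b}}$, where $s_{a,b}$ is the symmetry. The axioms of a braided category hold for formal $\hbar$ \cite{Dr}, and hence for our $\hbar$. Call the resulting category $\CB_\hbar$.

\begin{prop}
There is a braided monoidal functor $Z:\CK\to\CB_\hbar$ such that
\[
Z(\sigma)=s_{12}e^{\pi i\hbar\Omega^{12}},\qquad Z(\cup)=\cup,\qquad Z(\cap)=\frac{q(1+q^{\delta-2})}{z}\cdot\frac{1-q^{-\delta}}{\delta}\,\cap .
\]
For $\delta=0$ the last fraction is read as $\pi i\hbar$. The functor is regular in $\hbar$, and is the identity on Brauer diagrams at $\hbar=0$.
\end{prop}
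\begin{proof}
The scalar in $Z(\cap)$ is regular in $\hbar$. It is chosen so that the loop takes the value in \eqref{eq:skein}. It suffices to check the defining relations of $\CK$ for formal $\hbar$. There $Z$ is the Kontsevich integral in the orthogonal weight system \cite{LM}. Alternatively, each Taylor coefficient of each relation is polynomial in $\delta$. For large positive $\delta$ the relation is Drinfeld's theorem for $\mathfrak{so}_\delta$ \cite{Dr}.
\end{proof}

We bracket all tensor powers from the left. Then $Z(f\ot1)=Z(f)\ot1$, and the double braiding of the objects $N$ and $1$ is sent to $e^{2\pi i\hbar\Omega_{N,1}}$.

\subsection{The equivalence}
Since $\hbar\notin\Q$, an operator $B$ with integer eigenvalues is a polynomial in $e^{2\pi i\hbar B}$.

\begin{lem}\label{lem:fuchs}
Let $A,B$ act on a finite dimensional space $E$. Assume that $A$, $B$ and $A+B$ have integer eigenvalues, and put $\Phi=\Phi(A,B)$. If a subspace $E_0\subseteq E$ is stable under $A$ and under $\Phi^{-1}e^{2\pi i\hbar B}\Phi$, then it is stable under $B$.
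\end{lem}
\begin{proof}
Let $k=\dim E_0$, and let $w$ span $\Lambda^kE_0\subseteq\Lambda^kE$. Let $A$ and $B$ act on $\Lambda^kE$ as derivations. The hypotheses on eigenvalues still hold.

We have $Aw=\alpha w$ with $\alpha\in\Z$. The vector $\Phi w$ is an eigenvector of $e^{2\pi i\hbar B}$. Hence it is an eigenvector of $B$, with some eigenvalue $\beta\in\Z$.

Put $y=Y_0w=Y_1\Phi w$. Then
\[
p(x)=x^{-\hbar\alpha}(1-x)^{-\hbar\beta}y(x)
\]
is holomorphic at $0$ and at $1$, so it is entire. It has polynomial growth, because $\infty$ is a regular singular point of \eqref{eq:KZ}. Thus $p$ is a polynomial, of degree $d$ say, and $p(0)=w$.

Comparing leading terms at $\infty$ in \eqref{eq:KZ} shows that $d+\hbar(\alpha+\beta)$ is an eigenvalue of $\hbar(A+B)$. Therefore $d\in\Z\cap\hbar\Z=\{0\}$, and $p=w$. Now \eqref{eq:KZ} gives $Bw=\beta w$. So $e^{tB}$ preserves $E_0$ for all $t$, and hence $B$ does.
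\end{proof}

\begin{thm}\label{thm:equiv}
The functor $Z$ is bijective on all morphism spaces. Its inverse is regular in $\hbar$.
\end{thm}
\begin{proof}
Bending strands reduces the first claim to $Z:B_N\to\Br_N$. These algebras have the same dimension, so we only need surjectivity. We use induction on $N\ge2$. The image $E_0$ contains $\Br_{N-1}\ot1$. Put
\[
A=\Omega_{N-2,1}\in\Br_{N-1},\qquad B=\Omega^{N-1,N},\qquad\Phi=\Phi(A,B).
\]
The element $A+B$ is conjugate to $\Omega_{N-1,1}$, so it has integer eigenvalues. Also
\[
Z(\sigma_{N-1})=\Phi^{-1}s_{N-1,N}\,e^{\pi i\hbar B}\,\Phi,\qquad Z(\sigma_{N-1}^2)=\Phi^{-1}e^{2\pi i\hbar B}\Phi .
\]
Apply Lemma~\ref{lem:fuchs} to $E=\Br_N$, acted on by left multiplication. Since $1\in E_0$, we get $B\in E_0$, and so $\Phi\in E_0$. It follows that $s_{N-1,N}\in E_0$ and $e_{N-1,N}=s_{N-1,N}-B\in E_0$. Hence $E_0=\Br_N$.

The determinant of $Z$ on a morphism space is regular in $\hbar$. We have shown that it has no zeros outside $\Q\setminus\{0\}$. This proves the second claim.
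\end{proof}

\subsection{Tensor ideals}
Call $T\in\Hom(0,N)$ \emph{traceless} if every morphism $N\to N-2$ kills it. The traceless elements form a $B_N$-module on which the $e_i$ vanish. It is therefore a module for the Hecke algebra, which is semisimple. Put
\[
J_q^{m|2n}=Z^{-1}(J^{m|2n}),\qquad N_c=2(m+1)(n+1),\qquad \CN=J_q^{m|2n}(0,N_c).
\]

\begin{prop}\label{prop:ideals}\
\begin{enumerate}
\item The non-zero proper tensor ideals of $\CK$ are the $J_q^{m|2n}$ with $m-2n=\delta$.
\item $J_q^{m|2n}(0,N)=0$ for $N<N_c$. The Hecke module of traceless elements in $\Hom(0,N_c)$ contains the simple module of type $2\la_c$ exactly once, and this copy is $\CN$.
\item Any non-zero element of $\CN$ generates $J_q^{m|2n}$. For $j\ge0$,
\[
J_q^{m|2n}(0,N_c+2j)=B_{N_c+2j}\,(\cup^{\ot j}\ot\CN).
\]
\end{enumerate}
\end{prop}
\begin{proof}
(1) The categories $\CB$ and $\CB_\hbar$ have the same tensor product of morphisms, and associators are invertible morphisms. So they have the same tensor ideals. Now use Theorems~\ref{thm:classical} and \ref{thm:equiv}.

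(2) By Theorem~\ref{thm:classical}, the ideal vanishes below degree $N_c$ and $Z(\CN)=S^{2\la_c}$. In particular $\CN$ is traceless.

The functor $Z$ matches the traceless elements of the two categories. In $\CB$ these form a multiplicity-free sum of modules $S^{2\la}$, on which all $e_{ij}$ vanish. Each summand is thus a simple $\Br_{N_c}$-module, and so a simple Hecke module. On it the element
\[
L_j=\sigma_{j-1}\cdots\sigma_1\sigma_1\cdots\sigma_{j-1}
\]
acts as $\exp(2\pi i\hbar\sum_{i<j}s_{ij})$. The joint spectrum of the $L_j$ therefore shows that its Hecke type is $2\la$.

(3) Since $\CN$ is simple, the ideal generated by a non-zero element contains $\CN$. That ideal lies in $J_q^{m|2n}$, so its lowest degree is $N_c$. For fixed $\delta$ the number $N_c$ determines $(m,n)$. By (1) the two ideals are equal.

It follows that $J_q^{m|2n}(0,N)=\Hom(N_c,N)\,\CN$. A basis tangle in $\Hom(N_c,N)$ which joins two lower ends factors through fewer strands, and so kills $\CN$. The other basis tangles can be chosen in $B_N(\cup^{\ot j}\ot B_{N_c})$.
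\end{proof}

To fix a generator, choose a standard tableau of shape $2\la_c$, and let $c_j$ be the content of its $j$-th box. By (2), the linear equations
\begin{equation}\label{eq:Tc}
T\in\Hom(0,N_c)\ \text{is traceless},\qquad L_jT=q^{2c_j}T\quad(1\le j\le N_c)
\end{equation}
have a one-dimensional space of solutions. It lies in $\CN$. We let $T_c$ be a non-zero solution.

\section{The fundamental theorems for tensor powers}

Let $W$ be a BMW symmetry. The kernel of $F$ is a proper tensor ideal, and it is non-zero by Lemma~\ref{lem:param}.

\begin{defn}
The \emph{birank} of $W$ is the pair $(m|2n)$ such that $\Ker F=J_q^{m|2n}$.
\end{defn}

Take $\Gamma$, $\CR$ and $\CT$ for this pair. By Theorem~\ref{thm:classical}(1) and Theorem~\ref{thm:equiv}, $\CT$ is equivalent to the additive Karoubian envelope of $\CK/\Ker F$. Thus $F$ induces a faithful linear functor on $\CT$, which we again call $F$. It satisfies $F(V^{\ot N})=W^{\ot N}$. Since $Z$ is monoidal, there are natural isomorphisms
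\begin{equation}\label{eq:mon}
F(X\ot Y)\cong F(X)\ot F(Y),\qquad X,Y\in\CT .
\end{equation}

\begin{lem}\label{lem:exact}
The functor $F$ extends to an exact faithful functor $\widehat F$ from $\CR$ to finite dimensional vector spaces. For $P$ projective there is an isomorphism
\[
\widehat F(M)\ot F(P)\cong F(M\ot P),
\]
natural in $M\in\CR$.
\end{lem}
\begin{proof}
Fix a non-zero projective $P$. Then $F(P)\ne0$, because $F$ is faithful.

Let $X\to Y\to X'$ be exact in $\CR$, with all three terms in $\CT$. After tensoring with $P$, all kernels and images become projective and injective. The sequence is then split, so it stays exact under $F$. By \eqref{eq:mon}, the sequence $F(X)\to F(Y)\to F(X')$ is exact.

For $M\in\CR$ choose a projective presentation $P_1\to P_0\to M\to0$. Let $\widehat F(M)$ be the cokernel of $F(P_1)\to F(P_0)$. This defines a functor. By the previous paragraph it agrees with $F$ on $\CT$.

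Tensoring the presentation with $P$ gives the stated isomorphism. The functor $M\mapsto F(M\ot P)$ is exact, since short exact sequences of projectives split. It kills no non-zero object. Hence $\widehat F$ is exact and faithful.
\end{proof}

\begin{thm}[FFT and SFT for tensor powers]\label{thm:tensor}
Let $W$ be a BMW symmetry of birank $(m|2n)$, with $q$ not a root of unity.
\begin{enumerate}
\item The functor $\widehat F$ is an equivalence from $\CR$ to the category of finite dimensional $H$-comodules. It sends $V^{\ot N}$ to $W^{\ot N}$.
\item The map $F:\Hom(a,b)\to\Hom^H(W^{\ot a},W^{\ot b})$ is surjective for all $a,b$.
\item The tensor ideal $\Ker F$ is generated by $T_c$. In particular, $B_N$ acts faithfully on $W^{\ot N}$ if and only if $N<(m+1)(n+1)$.
\end{enumerate}
\end{thm}
\begin{proof}
An exact faithful functor from a linear abelian category to finite dimensional vector spaces identifies that category with the finite dimensional comodules over the coend of the functor \cite[Theorem 1.10.1]{EGNO}.

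A natural endomorphism of $F$ on the tensor powers extends uniquely to $\CT$. By means of projective presentations it then extends uniquely to $\widehat F$. So the canonical map from $H$ to the coend of $\widehat F$ is an isomorphism, because its dual is one. This proves (1).

Part (2) follows from (1), since $\Hom_\Gamma(V^{\ot a},V^{\ot b})$ is the image of $\Hom(a,b)$. Part (3) is Proposition~\ref{prop:ideals}.
\end{proof}

\begin{coro}\label{cor:morita}
Let $W$ and $W'$ be BMW symmetries with the same $q$ and $\delta$, and let $H$ and $H'$ be their quantum groups. There is a monoidal equivalence from $H$-comodules to $H'$-comodules sending $W$ to $W'$ if and only if the biranks are equal.
\end{coro}
\begin{proof}
Suppose the biranks are equal. Theorem~\ref{thm:tensor}(1) gives a linear equivalence. It is monoidal on the full subcategories generated by $W$ and $W'$, since both are the additive Karoubian envelope of $\CK/J_q^{m|2n}$. These subcategories contain all projectives, and $\ot$ is exact. So the monoidal structure extends uniquely through projective presentations.

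Conversely, such an equivalence preserves the dimensions of the spaces of invariants in the tensor powers. These dimensions determine $N_c$, and hence the birank.
\end{proof}

\section{The FFT of invariant theory}

\subsection{The algebra $\CP^{k|l}$}
We call $1,\dots,k+l$ \emph{colours}. A colour $a$ is even, $[a]=0$, if $a\le k$, and odd, $[a]=1$, otherwise. Put
\[
\ep_{ab}=(-1)^{[a][b]},\qquad \gamma=\frac z{1+q^{-1}r},\qquad
(q_a,\gamma_a)=\begin{cases}(q,\gamma)&a\text{ even},\\(-q^{-1},0)&a\text{ odd},\end{cases}
\]
and
\[
\rho^a=\sigma-q_a+\gamma_ae\in B_2 .
\]

For even $a$, the relations \eqref{eq:skein} give
\begin{equation}\label{eq:rho}
(1+q\sigma)\rho^a=0 .
\end{equation}
So the image of $F(\rho^a)$ is the $(-q^{-1})$-eigenspace of $\check R$. The quotient of the tensor algebra of $W$ by the ideal generated by this image is the braided symmetric algebra $S_q(W)$. For odd $a$ the same construction gives the braided exterior algebra $\Lambda_q(W)$.

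\begin{defn}
The algebra $\CP^{k|l}$ is generated by one copy of $W$ for each colour. For $T\in W^{\ot N}$ and a word $\ba=(a_1,\dots,a_N)$ in the colours, let $[T;\ba]$ be the corresponding product. The defining relations are
\begin{align}
[T;\ba]&=\ep_{a_ia_{i+1}}\,[\sigma_iT;s_i\ba] &&\text{if } a_i>a_{i+1},\label{eq:r1}\\
[\sigma_iT;\ba]&=q_a[T;\ba]-\gamma_a[e_iT;\ba] &&\text{if } a_i=a_{i+1}=a.\label{eq:r2}
\end{align}
Here tangles act through $F$, and $s_i$ exchanges $a_i$ and $a_{i+1}$.
\end{defn}

This is the braided tensor product $S_q(W)^{\ot k}\ot\Lambda_q(W)^{\ot l}$, with the exterior factors treated as odd. It is an $H$-comodule algebra. Let $\CX^{k|l}$ be its subalgebra of invariants.

We also need a universal version. Let $\CS^{k|l}$ be spanned by symbols $[T;\ba]$, linear in $T\in\Hom(0,N)$, subject to \eqref{eq:r1} and \eqref{eq:r2}. Its product is $[T;\ba][T';\bb]=[T\ot T';\ba\bb]$. The functor $F$ induces an algebra homomorphism $\CS^{k|l}\to\CX^{k|l}$.

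Both algebras are graded by the multiplicities $\alpha\in\Z_+^{k+l}$ of the colours. By \eqref{eq:r1} and the braid relations, each word can be sorted into weakly increasing order in a unique way. During the sorting, $\rho^a$ slides through the crossings. Hence, with $N=|\alpha|$,
\begin{equation}\label{eq:sorted}
\CP^{k|l}_\alpha=W^{\ot N}\Big/\sum_i\rho_i^{a_i}W^{\ot N},\qquad
\CS^{k|l}_\alpha=\Hom(0,N)\Big/\sum_i\rho_i^{a_i}\Hom(0,N).
\end{equation}
The sums run over the positions with $a_i=a_{i+1}$ in the sorted word.

The \emph{contractions} are
\[
X_{ab}=[\cup;a,b],\qquad a\le b .
\]
We use this notation in both algebras. For $a>b$ the element $[\cup;a,b]$ is a multiple of $X_{ba}$. For odd $a$ we have $X_{aa}=0$, since $\rho^a\cup=(r^{-1}+q^{-1})\cup$.

\subsection{Moving cups}
The identities in the next lemma are local. They concern $\cup_1,\cup_2\in\Hom(1,3)$, and may be applied at any three adjacent positions.

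\begin{lem}\label{lem:cups}\
\begin{enumerate}
\item For even $a$ we have $\cup_2\equiv\cup_1$ modulo $\rho_1^a\Hom(1,3)+\rho^a_2\Hom(1,3)$.
\item If $a=b$, or $c<\min(a,b)$, or $c>\max(a,b)$, then
\[
[\cup_2;c,a,b]=\ep_{ac}\ep_{bc}\,[\cup_1;a,b,c].
\]
\item For all colours, $[\cup_2;c,a,b]$ is a linear combination of terms $[\cup_1;\bb]$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By \eqref{eq:iso},
\[
\cup_2=\sigma_1\sigma_2\cup_1\equiv q\,\sigma_2\cup_1-\gamma r\,\cup_1\equiv(q^2-\gamma r)\cup_1-q\gamma\,\cup_2 .
\]
Both $1+q\gamma$ and $q^2-\gamma r$ are equal to $(q^3+r)/(q+r)$, which is not zero.

(2) If $c$ is smaller than both $a$ and $b$, or larger than both, apply \eqref{eq:r1} twice and use \eqref{eq:iso}. If $a=b=c$ is even, use (1). If $a=b=c$ is odd, both sides vanish.

(3) By (2) we may assume $a<b$ and $a\le c\le b$. Put $Y=\sigma_2\cup_1$. Then
\[
\cup_2=\sigma_1Y,\qquad \sigma_1\cup_2=\sigma_2^{-1}\cup_1=Y-z\cup_1+z\cup_2 .
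\]
If $c=a$, then \eqref{eq:r2} and \eqref{eq:r1} give
\[
[\cup_2;a,a,b]=q_a\ep_{ab}[\cup_1;a,b,a]-\gamma_ar[\cup_1;a,a,b].
\]
If $c>a$, then
\[
[\cup_2;c,a,b]=\ep_{ac}\,[Y-z\cup_1+z\cup_2;a,c,b].
\]
The term $[\cup_2;a,c,b]$ is covered by (2). For $c<b$ we have $[Y;a,c,b]=\ep_{bc}[\cup_1;a,b,c]$. For $c=b$ we have $[Y;a,b,b]=q_b[\cup_1;a,b,b]-\gamma_b[\cup_2;a,b,b]$, and (2) applies again.
\end{proof}

\subsection{Symmetrisers}
The comodules of $H$ are in general not semisimple. So it is not automatic that an invariant in the quotient $\CP^{k|l}_\alpha$ lifts to $W^{\ot N}$. The next result shows that the quotient map splits.

\begin{prop}\label{prop:sym}
Fix a colour $a$, write $\rho=\rho^a$, and put $I_N=\sum_{i<N}\rho_iB_N$. There is an idempotent $p_N\in B_N$ such that
\[
p_NI_N=0,\qquad 1-p_N\in I_N .
\]
It is regular in $\hbar$. At $\hbar=0$ it is the symmetriser if $a$ is even, and the antisymmetriser if $a$ is odd.
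\end{prop}
\begin{proof}
The two displayed conditions imply $p_N^2=p_N$.

Suppose first that $a$ is odd. The antisymmetriser in $\Br_N$ is a central idempotent. It affords the character $\chi$ with $\chi(s_{ij})=-1$ and $\chi(e_{ij})=0$. Let $p_N$ be its preimage under $Z$. We have $\chi(Z(\sigma_i))=-q^{-1}$, so $p_NI_N=0$. The $\sigma_i$ generate $B_N$, so $I_N$ has codimension at most one. Hence $I_N$ is the kernel of $\chi\circ Z$, and it contains $1-p_N$.

Now suppose that $a$ is even. Let $I'$ and $I''$ be the sums of the $\rho_iB_N$ over $i\ge2$ and over $i\ge3$ respectively. Put
\[
D_N=\sum_{j=0}^{N-1}q^j\sigma_1\cdots\sigma_j,\qquad D'=1\ot D_{N-1},\qquad
Q=D_N+\frac{q\gamma}{1+qr^{-1}}\,e_1D'D_N .
\]

We first show that $QI_N\subseteq I'$. In $D_N\rho_i$, the terms $j=i-1$ and $j=i$ cancel by \eqref{eq:rho}. The braids with $j<i-1$ commute with $\rho_i$. For $j>i$ we have $\sigma_1\cdots\sigma_j\rho_i=\rho_{i+1}\sigma_1\cdots\sigma_j$. Thus $D_NI_N\subseteq I'$. In the same way $D'I'\subseteq I''$. Since $e_1I''\subseteq I''$, the claim follows.

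Next we compute $Q$ modulo $I_N$. Put $(N)=1+q^2+\dots+q^{2N-2}$. Removing crossings from the left gives
\[
\sigma_1\cdots\sigma_j\equiv q^j-\gamma\sum_{i=1}^jq^{i-1}e_i\,\sigma_{i+1}\cdots\sigma_j .
\]
By Lemma~\ref{lem:cups}(1) we may replace $e_i=\cup_i\cap_i$ here by $\cup_1\cap_i$. Hence
\[
D_N\equiv(N)-q\gamma\,\Delta,\qquad \Delta=\sum_{1\le i\le j<N}q^{i+j-2}\cup_1\cap_i\,\sigma_{i+1}\cdots\sigma_j .
\]

On the other hand, $D'D_N$ is a sum over the ways of moving two strands to the front. Grouping the two orders of the strands $i$ and $j+1$ gives
\[
D'D_N=(1+q\sigma_1)\sum_{1\le i\le j<N}q^{i+j-2}(\sigma_2\cdots\sigma_i)(\sigma_1\cdots\sigma_{i-1})\,\sigma_{i+1}\cdots\sigma_j .
\]
By isotopy, $\cap_1(\sigma_2\cdots\sigma_i)(\sigma_1\cdots\sigma_{i-1})=\cap_i$. So $e_1D'D_N=(1+qr^{-1})\Delta$, and therefore $Q\equiv(N)$.

Finally set $p_0=p_1=1$ and
\[
p_N=(N)^{-1}(1\ot p_{N-1})\,Q .
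\]
By induction, $1\ot p_{N-1}$ kills $I'$ and is congruent to $1$ modulo $I'$. So $p_N$ has the two required properties. The denominators vanish only at roots of unity other than $1$. At $q=1$ we have $\gamma=0$, and the recursion is the usual one for the symmetriser.
\end{proof}

Let $p_\alpha\in B_N$ be the tensor product of these idempotents over all colours. By \eqref{eq:sorted},
\begin{equation}\label{eq:split}
\CP^{k|l}_\alpha\cong F(p_\alpha)W^{\ot N}\ \text{ as comodules},\qquad \CS^{k|l}_\alpha\cong p_\alpha\Hom(0,N).
\end{equation}
The idempotent $Z(p_\alpha)$ is regular in $\hbar$. On every finite dimensional $\Br_N$-module its rank is therefore the same as at $\hbar=0$, where it is a product $y_\alpha$ of symmetrisers and antisymmetrisers. Recall from \cite{BR} that
\begin{equation}\label{eq:BR}
\dim y_\alpha S^\mu=\dim S_\mu(\C^{k|l})_\alpha,
\end{equation}
the dimension of a weight space of the Schur functor. Also $S_\mu(\C^{k|l})\ne0$ if and only if $\mu_{k+1}\le l$.

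\subsection{Proof of the FFT}
The following lemma serves for both fundamental theorems. Let $\mathcal A\subseteq\CS^{k|l}$ be the subalgebra generated by the $X_{ab}$.

\begin{lem}\label{lem:span}
Let $(J,T_0)$ be either $(\CK,\mathrm{id}_0)$ or $(J_q^{m|2n},T_c)$. Then for every $T\in J(0,N)$ and every word $\ba$,
\[
[T;\ba]\in\mathcal I:=\sum_{\bb}\mathcal A\,[T_0;\bb].
\]
\end{lem}
\begin{proof}
Let $N_0$ be the number of ends of $T_0$. By the basis theorem in the first case, and by Proposition~\ref{prop:ideals} in the second, the $B_N$-module $J(0,N)$ is generated by $\cup^{\ot j}\ot T_0$, where $N=N_0+2j$. It is zero for all other $N$.

Let $L\subseteq J(0,N)$ be the subspace of those $T$ with $[T;\ba]\in\mathcal I$ for all $\ba$. It contains $\cup^{\ot j}\ot T_0$. We show that it is a submodule, by induction on $N$.

Let $T'\in J(0,N-2)$. By Lemma~\ref{lem:cups}(3), $[\cup_iT';\ba]$ is a combination of terms $[\cup_1T';\bb]$. Each of these is a multiple of some $X_{ab}[T';\bb']$, which lies in $\mathcal I$ by induction. Hence $e_iJ(0,N)\subseteq L$.

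By \eqref{eq:skein}, \eqref{eq:r1} and \eqref{eq:r2}, the element $[\sigma_iT;\ba]$ is always a combination of $[T;\ba]$, $[T;s_i\ba]$ and $[e_iT;\ba]$. So $L$ is also stable under the $\sigma_i$. Thus $L=J(0,N)$.
\end{proof}

\begin{thm}[FFT]\label{thm:FFT}
Let $W$ be any BMW symmetry with $q$ not a root of unity. Then $\CX^{k|l}$ is generated by the contractions $X_{ab}$.
\end{thm}
\begin{proof}
By \eqref{eq:split} and Theorem~\ref{thm:tensor}(2), the homomorphism $\CS^{k|l}\to\CX^{k|l}$ is surjective. The first case of Lemma~\ref{lem:span} gives $\CS^{k|l}=\mathcal A$.
\end{proof}

\subsection{Reformulation of the FFT}
\begin{defn}
Let $\CM^{k|l}$ be the algebra with generators $X_{ab}$, $a\le b$, and the following relations. The element $X_{aa}$ is central for even $a$ and zero for odd $a$. If $[a]\ne[b]$, then $X_{ab}^2=0$. For $a<b<c$,
\begin{align*}
\ep_{ac}\ep_{bc}X_{ac}X_{ab}&=q_a\ep_{ab}X_{ab}X_{ac}-\gamma_ar\,X_{aa}X_{bc},\\
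\ep_{ab}\ep_{ac}X_{bc}X_{ac}&=q_c\ep_{bc}X_{ac}X_{bc}-\gamma_cr\,X_{ab}X_{cc},\\
\ep_{ab}\ep_{ac}\ep_{bc}X_{bc}X_{ab}&=q_b^{-1}X_{ab}X_{bc}+\gamma_bq^{-1}r\,X_{bb}X_{ac}.
\end{align*}
For $a<b<c<d$,
\begin{align*}
X_{cd}X_{ab}&=(-1)^{([a]+[b])([c]+[d])}X_{ab}X_{cd},\\
X_{bc}X_{ad}&=(-1)^{([a]+[d])([b]+[c])}X_{ad}X_{bc},\\
\ep_{ab}\ep_{ad}\ep_{cd}X_{bd}X_{ac}&=\ep_{bc}X_{ac}X_{bd}-z\big(X_{ab}X_{cd}-\ep_{bd}\ep_{cd}X_{ad}X_{bc}\big).
\end{align*}
\end{defn}

Fix any order on the non-zero generators. An ordered monomial is \emph{admissible} if each $X_{ab}$ with $[a]\ne[b]$ occurs at most once.

\begin{prop}\label{prop:PBW}
The assignment $X_{ab}\mapsto X_{ab}$ is an isomorphism $\CM^{k|l}\to\CS^{k|l}$. The admissible monomials form a basis.
\end{prop}
\begin{proof}
We first check the relations in $\CS^{k|l}$. Centrality of $X_{aa}$ and the two supercommutation relations follow from Lemma~\ref{lem:cups}(2). For the others, put
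\[
D=\cup\ot\cup,\qquad C=\sigma_2D,\qquad E=e_2D .
\]
Then
\[
\sigma_1C=\sigma_3C=E,\qquad e_1C=e_3C=rD,\qquad \sigma_3\sigma_1C=\sigma_2^{-1}D=C-zD+zE .
\]
Sorting the colours by \eqref{eq:r1} turns the left sides of the three relations for $a<b<c$ into
\[
[\sigma_1C;a,a,b,c],\qquad[\sigma_3C;a,b,c,c],\qquad[\sigma_2^{-1}D;a,b,b,c].
\]
Now \eqref{eq:r2} gives the right sides. In the third case we use $z-\gamma=\gamma q^{-1}r$ and Lemma~\ref{lem:cups}(2).

The left side of the last relation becomes $[C-zD+zE;a,b,c,d]$. This equals the right side by \eqref{eq:r1} and Lemma~\ref{lem:cups}(2).

Finally let $a$ be even and $b$ odd. Evaluate $[E;a,a,b,b]$ once as $[\sigma_1C;a,a,b,b]$ and once as $[\sigma_3C;a,a,b,b]$. Since $X_{bb}=0$, we get $(q+q^{-1})X_{ab}^2=0$.

So the homomorphism exists. It is surjective by Lemma~\ref{lem:span}.

Give $X_{ab}$ the weight $\sqrt{b-a}$. By strict concavity of the square root, the relations say that any two generators commute up to a non-zero scalar and terms of smaller weight. Hence the admissible monomials span $\CM^{k|l}$.

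The number of admissible monomials of multidegree $\alpha$ is the dimension of the $\alpha$-weight space of
\[
S(S^2\C^{k|l})=\bigoplus_\la S_{2\la}(\C^{k|l}).
\]
By \eqref{eq:split} and \eqref{eq:BR}, this number is $\dim\CS^{k|l}_\alpha$. Both claims follow.
\end{proof}

Theorem~\ref{thm:FFT} thus provides a surjective algebra homomorphism
\[
\Psi^{k|l}:\CM^{k|l}\longrightarrow\CX^{k|l}.
\]
Its source depends on $W$ only through $q$ and $\delta$.

\section{The SFT of invariant theory}

We identify $\CM^{k|l}$ with $\CS^{k|l}$. Each $[T_c;\ba]$ is then a polynomial of degree $(m+1)(n+1)$ in the $X_{ab}$.

\begin{thm}[SFT]\label{thm:SFT}
Let $W$ be a BMW symmetry of birank $(m|2n)$, with $q$ not a root of unity. Let $T_c$ be given by \eqref{eq:Tc}.
\begin{enumerate}
\item The ideal $\Ker\Psi^{k|l}$ is generated, even as a left ideal, by the elements $[T_c;\ba]$. Here $\ba$ runs over the words of length $2(m+1)(n+1)$.
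\item For every multidegree $\alpha$,
\[
\dim\CX^{k|l}_\alpha=\sum_{\la\not\supseteq\la_c}\dim S_{2\la}(\C^{k|l})_\alpha .
\]
\item $\Psi^{k|l}$ is an isomorphism if and only if $k\le m$ and $l\le2n+1$. In that case the admissible monomials form a basis of $\CX^{k|l}$.
\end{enumerate}
\end{thm}
\begin{proof}
Under \eqref{eq:split}, the map $\Psi^{k|l}$ in multidegree $\alpha$ is the restriction of $F$ to $p_\alpha\Hom(0,N)$. Its kernel is $p_\alpha J_q^{m|2n}(0,N)$. So $\Ker\Psi^{k|l}$ is spanned by the $[T;\ba]$ with $T\in J_q^{m|2n}$. The second case of Lemma~\ref{lem:span} now gives (1).

The dimension of $\CX^{k|l}_\alpha$ is the rank of $Z(p_\alpha)$ on $\Hom_\CB(0,N)/J^{m|2n}(0,N)$. This equals the rank of $y_\alpha$. Part (2) follows from Theorem~\ref{thm:classical}(2) and \eqref{eq:BR}.

By (2), the kernel vanishes if and only if $S_{2\la}(\C^{k|l})=0$ for all $\la\supseteq\la_c$. This happens if and only if $S_{2\la_c}(\C^{k|l})=0$. The partition $2\la_c$ has $m+1$ rows of length $2n+2$, so the condition is $k\le m$ and $l\le2n+1$. The basis is given by Proposition~\ref{prop:PBW}.
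\end{proof}

Since $\CN$ is a simple Hecke module, any non-zero element of $\CN$ may be used in place of $T_c$.

\section{Examples}\label{sec:ex}

\subsection{Invariant theory for $\Uq(\osp_{m|2n})$}
Exclude the trivial cases $n=0$, $m\le2$. Put $\mathfrak g=\osp_{m|2n}$, and let $V_q$ be the natural module of $\Uq=\Uq(\mathfrak g)$. We use the following standard facts \cite{KT,Y,LZZ2}.

The universal $R$-matrix defines a natural braiding on submodules of tensor powers of $V_q$. Together with the invariant form, it makes $V_q$ a BMW symmetry with $\delta=m-2n$. The maps $F(\sigma)$, $F(\cup)$ and $F(\cap)$ are $\Uq$-linear. Their entries are Laurent polynomials in $q^{1/2}$, and at $q^{1/2}=1$ they become the classical maps.

A priori, $\Uq$ could have more invariants at special values of $q$ than at generic ones. The next theorem rules this out.

\begin{thm}\label{thm:Uq}
Let $q\in\C^\times$ be any number which is not a root of unity. Then $V_q$ has birank $(m|2n)$, and for all $N$,
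\[
\dim(V_q^{\ot N})^{\Uq}=\dim(V^{\ot N})^{\mathfrak g}.
\]
\end{thm}
\begin{proof}
Let $f\in\Br_N$ be an idempotent. Then $F(Z^{-1}f)$ is an idempotent matrix which is regular in $\hbar$. Its rank is therefore $\dim fV^{\ot N}$. In particular $Z(\Ker F)$ and $J^{m|2n}$ contain the same idempotents.

By the hook theorem \cite{BR}, the ideals $J^{m'|2n'}$ are distinguished by the Young idempotents they contain. So the birank is $(m|2n)$. We have also shown that $F$ preserves dimensions on $\CT$. By Lemma~\ref{lem:exact}, $\widehat F$ preserves dimensions on $\CR$.

Put $X=V^{\ot N}$. We prove that $(V_q^{\ot N})^{\Uq}=\widehat F(X^{\mathfrak g})$.

Let $b\in B_{N+1}$ be the double braiding of $N$ and $1$, so that $Z(b)=e^{2\pi i\hbar\Omega_{N,1}}$. Bend the last strand of $b-1$ to obtain $u\in\Hom(N,N+2)$. Let $M\subseteq X$ be the kernel of $Z(u)$ in $\CR$.

If $x$ is $\Uq$-invariant, then naturality of the braiding gives $F(b)(x\ot v)=x\ot v$ for all $v\in V_q$. Hence $x$ lies in $\Ker F(u)=\widehat F(M)$.

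Choose a projective $P$ and a map $\pi:P\to X$ with image $M$. Then $Z(u)\pi=0$. Bending the strand back gives
\[
(e^{2\pi i\hbar\Omega_{N,1}}-1)(\pi\ot1)=0 .
\]
As $\Omega_{N,1}$ has integer eigenvalues and $\hbar\notin\Q$, it follows that $\Omega_{N,1}$ kills $M\ot V$. On $X\ot V$ this operator is the Casimir tensor of $\mathfrak g$, and $V$ is a faithful $\mathfrak g$-module. So $\mathfrak g$ kills $M$. This proves $(V_q^{\ot N})^{\Uq}\subseteq\widehat F(X^{\mathfrak g})$.

Conversely, $\Gamma$ has at most two components, so $X^{\mathfrak g}$ is a sum of one-dimensional submodules. Let $L$ be one of them. Then $\widehat F(L)$ is a line. It is the image of a $\Uq$-linear map preserving weights. So it is spanned by a vector $x$ of some weight $\nu$, which is killed by the raising and lowering generators.

The operator $\Omega_{N,1}$ kills $L\ot V$, so $F(b)$ is the identity on $x\ot V_q$. But for $v$ of weight $\mu$, it acts on $x\ot v$ by $q^{2(\nu,\mu)}$. Thus $\nu=0$, and $x$ is invariant.
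\end{proof}

We have $(V^{\ot N})^{\mathfrak g}=(V^{\ot N})^\Gamma$ if $m=0$, or if $m$ is odd and $N$ is even. The same holds whenever $N<m(2n+1)$ \cite{LZ3}. In all these degrees the invariants of $\Uq$ and of $H$ coincide. So Theorems~\ref{thm:tensor}(2), \ref{thm:FFT} and \ref{thm:SFT} describe the invariants of $\Uq$ itself there.

In particular, let $m$ be odd or zero. Then $B_N\to\End_{\Uq}(V_q^{\ot N})$ is surjective for every $N$ and every $q$ which is not a root of unity. It is bijective exactly when $N<(m+1)(n+1)$.

\subsection{The quantum orthogonal and symplectic groups}
Let the birank be $(m|0)$. Then the antisymmetriser $p_{m+1}$ of Proposition~\ref{prop:sym} lies in $\Ker F$. Apply $p_{m+1}\ot1$ to $m+1$ nested cups. The result is a non-zero element of $\CN$, and its colourings are the \emph{quantum minors} of size $m+1$ in the $X_{ab}$. By Theorem~\ref{thm:SFT} they generate all relations. For $l=0$ they all vanish in $\CM^{k|0}$ exactly when $k\le m$.

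Let the birank be $(0|2n)$. In our normalisation the symplectic vectors are the odd colours, so we take $k=0$. The element $T_c$ is the traceless element with $2n+2$ ends such that $\sigma_iT_c=qT_c$ for all $i$. By \eqref{eq:r1} and \eqref{eq:r2}, a colouring of $T_c$ with a repeated colour is zero. The relations are therefore generated by the \emph{quantum Pfaffians}
\[
[T_c;a_1,\dots,a_{2n+2}],\qquad a_1<\dots<a_{2n+2}.
\]

\subsection{Quantum groups of bilinear forms}
Let $W$ be a space of any dimension with a cup and a cap which satisfy the zigzag identities and $\cap\cup=-(q^2+q^{-2})$. Put $\check R=-q^{-1}-qe$. This is a BMW symmetry with $\delta=-2$.

The functor $F$ is not injective on $\Hom(0,4)$, so the birank is $(0|2)$, whatever $\dim W$ may be. Corollary~\ref{cor:morita} recovers the theorem of \cite{Bi} for these parameters.

In the notation of the proof of Proposition~\ref{prop:PBW}, we have $T_c=q^{-1}D+C+qE$. Thus $\CX^{0|l}$ is the quotient of $\CM^{0|l}$ by the quantum Pl\"ucker relations
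\[
q^{-1}X_{ab}X_{cd}-X_{ac}X_{bd}+qX_{ad}X_{bc}=0,\qquad a<b<c<d .
\]

\end{document}
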